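\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oP}{o_{\bP}}
\newcommand{\OP}{O_{\bP}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{\bP}{\longrightarrow}}
\newcommand{\TB}{\widehat T_k(\beta)}
\newcommand{\pb}{p_\beta}

\begin{document}

\begin{center}
{\Large\sc A short proof of asymptotic normality for Kaplan--Meier weighted estimators of the extreme value index}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Beirlant, Worms and Worms obtained an asymptotic representation and a central limit theorem for a family of Kaplan--Meier weighted statistics which estimate the extreme value index of randomly censored heavy-tailed data. We give a short, self-contained proof of their theorem. Each censoring indicator is paired with the corresponding spacing of the cumulative hazard, which produces exact martingale differences indexed by the upper order statistics. One summation by parts then splits the statistic into a bias, a martingale and a remainder. No empirical process theory and no limit theorem for the Kaplan--Meier estimator is used. The proof also removes a growth condition on the number of upper order statistics, and requires no smoothness of the distributions.

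\medskip\noindent
{\it AMS Classification.} Primary 62G32; Secondary 62N02, 60F05.\\
{\it Keywords and phrases.} Extreme value index. Random censoring. Martingale differences. Asymptotic representation.

\section{Introduction}

Tail inference for randomly censored data has developed steadily since \citet{B07} and \citet{E08}. In this setting $(X_i)_{i\le n}$ and $(Y_i)_{i\le n}$ are two independent i.i.d.\ samples of non-negative variables, with continuous distribution functions $F$ and $G$, and the data are
\[
Z_i=\min(X_i,Y_i),\qquad \delta_i=\bI_{X_i\le Y_i},\qquad 1\le i\le n .
\]
We write $Z_{1,n}<\dots<Z_{n,n}$ for the ordered observations, $\delta_{i,n}$ for the indicator attached to $Z_{i,n}$, and $H$ for the distribution function of $Z_1$. With $\bar F=1-F$ and so on, $\bar H=\bar F\bar G$.

The tails are assumed to be of the type considered by \citet{HW85}: as $x\to\infty$,
\begin{align}
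\bar F(x)&=C_1x^{-1/\gamma_1}\bigl(1+D_1x^{-\beta_1}(1+o(1))\bigr),\label{hallF}\\
\bar G(x)&=C_2x^{-1/\gamma_2}\bigl(1+D_2x^{-\beta_2}(1+o(1))\bigr),\label{hallG}
\end{align}
with $C_i,\gamma_i,\beta_i>0$ and $D_i$ real. Put
\[
1/\gamma=1/\gamma_1+1/\gamma_2,\qquad p=\gamma/\gamma_1,\qquad C=C_1C_2,\qquad \beta_*=\min(\beta_1,\beta_2),
\]
so that $\bar H(x)\sim Cx^{-1/\gamma}$. The parameter to be estimated is $\gamma_1$.

Let $k=k_n\to\infty$ with $k/n\to0$, and let
\[
\bar F^{KM}_n(x)=\prod_{Z_{i,n}\le x}\Bigl(\frac{n-i}{n-i+1}\Bigr)^{\delta_{i,n}},\qquad x<Z_{n,n},
\]
be the Kaplan--Meier estimator. For a real number $\beta$, \citet{BWW}, hereafter BWW, study
\begin{equation}\label{defT}
\TB=\sum_{j=2}^k\frac{\bar F^{KM}_n(Z_{n-j+1,n})}{\bar F^{KM}_n(Z_{n-k,n})}
\int_{Z_{n-j,n}/Z_{n-k,n}}^{Z_{n-j+1,n}/Z_{n-k,n}}x^{-\beta-1}\,dx
\end{equation}
and the estimator $\widehat\gamma_{1,k}(\beta)=\TB/(1-\beta\TB)$. The case $\beta=0$ is essentially an estimator of \citet{WW14}, and $\widehat T_k(\beta_1)$ enters the bias correction of \citet{BMV18}.

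BWW proved that $\TB$ is asymptotically normal when $p+\gamma\beta>1/2$. They approximate the log-spacings by exponential variables and, separately, the indicators by Bernoulli variables. This creates double and triple sums, as well as several bias terms which largely cancel at the end. The argument takes three propositions and ten lemmas. It calls on a second order representation of log-spacings, weighted bounds for the uniform quantile process, and Daniels' and Gill's bounds for the Kaplan--Meier estimator.

Related statistics have been treated by other methods. \citet{WW18}, for a deterministic threshold, and \citet{BR23}, for general extreme Kaplan--Meier integrals, adapt the $U$-statistic decomposition of \citet{S95}. \citet{BO24} combine a bracketing central limit theorem, the functional delta method and a separate estimate of the far tail. \citet{NGM26} treat a powered Nelson--Aalen variant through a weighted Gaussian coupling and martingale bounds on dyadic blocks. These works cover situations that we do not consider, but each needs substantial machinery.

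Our proof never separates an indicator from its compensator. The differences of the two are exact martingale differences, whatever $F$ and $G$ may be. As a result there is a single bias term, and the second order behaviour of $G$ plays no role. The only probabilistic tools are Doob's inequality, the discrete martingale central limit theorem and the quantile transformation.

The ingredients have well-known origins. Our differences are, up to sign, increments of the counting process martingale of \citet{A78} between consecutive order statistics, and their analysis extends the representation of \citet{R53}. Linearizing the logarithm of the product-limit estimator goes back to \citet{BC74}, and is also done by BWW. Writing a Kaplan--Meier integral as a martingale is the method of \citet{G83} and \citet{Ak00}. Centring at the random threshold is done by \citet{BR23}, and a quadratic remainder governed by an exponent in $(1/4,1/2)$ also appears in \citet{NGM26}. Our contribution is to combine these ideas into an elementary argument.

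Section~\ref{results} states the theorem and Section~\ref{proof} reduces it to two propositions. These are proved in the Appendix, together with the two lemmas they use. For finite sample comparisons we refer to BWW.

\section{Results}\label{results}

Put $\pb=p+\gamma\beta$ and, for $1\le j\le k$,
\[
u_j=\frac j{k+1},\qquad
\Delta_j=j\log\frac{\bar F(Z_{n-j,n})}{\bar F(Z_{n-j+1,n})}-\delta_{n-j+1,n}.
\]
The following statement contains Theorem 1 of BWW.

\begin{theo}\label{main}
Assume \eqref{hallF}, \eqref{hallG}, $\pb>1/2$ and
\begin{equation}\label{rate}
\sqrt k\,(k/n)^{\gamma\beta_*}\longrightarrow\lambda\in[0,\infty).
\end{equation}
Define
\[
m_\beta=-\frac{\gamma^2\beta_1D_1C^{-\gamma\beta_1}}{\pb(\pb+\gamma\beta_1)}\,\bI_{\beta_1\le\beta_2},
\qquad
\sigma_\beta^2=\frac{\gamma^2}{\pb^2}\,\frac p{2\pb-1}.
\]
Then
\begin{equation}\label{expansion}
\sqrt k\Bigl(\TB-\frac{\gamma_1}{1+\gamma_1\beta}\Bigr)=W_n+\lambda m_\beta+\oP(1),
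\qquad W_n=\frac\gamma\pb\frac1{\sqrt k}\sum_{j=2}^ku_j^{\pb-1}\Delta_j .
\end{equation}
Moreover $W_n=G_n+\oP(1)$ for some random variables $G_n$ such that
\begin{equation}\label{Gn}
G_n\stackrel d=G_n^*:=\frac\gamma\pb\frac1{\sqrt k}\sum_{j=2}^ku_j^{\pb-1}\bigl(p(E_j^*-1)-(\bI_{U_j^*\le p}-p)\bigr),
\end{equation}
where $(E_j^*)$ and $(U_j^*)$ are independent i.i.d.\ samples, standard exponential and standard uniform respectively. The left-hand side of \eqref{expansion} converges in distribution to $N(\lambda m_\beta,\sigma_\beta^2)$.
\end{theo}

Since the $\Delta_j$ do not depend on $\beta$, joint convergence requires no further estimate.

\begin{cor}\label{joint}
If the assumptions of Theorem~\ref{main} hold for $\beta$ and for $\beta'\ne\beta$, the two normalized statistics are jointly asymptotically normal, with limiting covariance $\gamma^2p/\{\pb p_{\beta'}(\pb+p_{\beta'}-1)\}$.
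\end{cor}

The limit laws that BWW give for $\widehat\gamma_{1,k}(\beta)$ and for the bias-reduced estimator follow by the delta method.

\begin{rmk}
When $\lambda=0$, BWW also assume that $n=O(k^B)$ for some $B>0$. This is not needed here. Of \eqref{hallG} we use only $\bar G(x)\sim C_2x^{-1/\gamma_2}$, and \eqref{rate} serves only to identify the bias.
\end{rmk}

\begin{rmk}\label{smooth}
The proof of BWW uses the convergence of $\pi(z)=\bP(\delta_1=1\mid Z_1=z)$ to $p$ (Lemma 9 of the arXiv version). This requires more than \eqref{hallF} and \eqref{hallG}. For example, $\bar F(x)=x^{-1}+x^{-2}+\frac14x^{-3}\sin(x^2)$, for large $x$, satisfies \eqref{hallF} and has hazard rate $x^{-1}(1-\frac12\cos(x^2)+o(1))$. Under Pareto censoring, $\pi$ then has no limit. We make no assumption on $\pi$, and obtain $G_n$ from $W_n$ by a quantile transformation. When $\pi(z)\to p$, the explicit $G_n$ built by BWW is also admissible, as we check in Subsection~\ref{complements}.
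\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{proof}

We abbreviate $q=\pb$ and $\theta=\gamma/q$. Note that $\theta=\gamma_1/(1+\gamma_1\beta)$ and $1/\gamma_1+\beta=q/\gamma$. For $0\le j\le k$ let
\[
z_j=Z_{n-j,n},\qquad t=z_k,\qquad x_j=z_j/t .
\]
Thus $j$ observations exceed $z_j$, and $1=x_k<\dots<x_0$. With $\Lambda_F=-\log\bar F$ and $\Lambda_H=-\log\bar H$, define for $1\le j\le k$
\[
d_j=\delta_{n-j+1,n},\qquad
\eta_j=j\bigl(\Lambda_F(z_{j-1})-\Lambda_F(z_j)\bigr),\qquad
E_j=j\bigl(\Lambda_H(z_{j-1})-\Lambda_H(z_j)\bigr).
\]
Then $\Delta_j=\eta_j-d_j$. Also $0\le\eta_j\le E_j$, because $\Lambda_F$ and $\Lambda_H-\Lambda_F=-\log\bar G$ are nondecreasing. Finally, for $x\ge1$, let
\[
S(x)=\frac{\bar F(tx)}{\bar F(t)},\qquad
\nu(x)=\int_x^\infty S(s)s^{-\beta-1}\,ds,\qquad
N_j=\sum_{i=j}^k\frac{\Delta_i}i .
\]

The Kaplan--Meier ratio in \eqref{defT} equals $w_j=\prod_{i=j}^k(1-d_i/i)$. On $[x_j,x_{j-1}]$ define $r_j$ by
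\[
w_j=S(x)\bigl(1+N_j+r_j(x)\bigr).
\]
Substituting this in \eqref{defT} gives
\[
\TB=\sum_{j=2}^k(1+N_j)\bigl(\nu(x_j)-\nu(x_{j-1})\bigr)+\sum_{j=2}^k\int_{x_j}^{x_{j-1}}r_j(x)S(x)x^{-\beta-1}\,dx .
\]
Summing the first term by parts, we obtain the exact identity
\begin{equation}\label{master}
\TB=\nu(1)+M_n+R_n,
\end{equation}
where
\[
M_n=\sum_{j=2}^k\nu(x_j)\frac{\Delta_j}j,\qquad
R_n=-(1+N_2)\nu(x_1)+\sum_{j=2}^k\int_{x_j}^{x_{j-1}}r_j(x)S(x)x^{-\beta-1}\,dx .
\]

\subsection{Preliminary expansions}

The variable $\bar H(t)$ is distributed as the $(k+1)$th smallest of $n$ independent uniform variables. It has mean $(k+1)/(n+1)$ and variance at most $(k+1)/n^2$. Hence $n\bar H(t)/k\toP1$, so that $t\toP\infty$ and $t=(Cn/k)^\gamma(1+\oP(1))$. By \eqref{hallF}, uniformly in $x\ge1$,
\begin{equation}\label{S}
S(x)=x^{-1/\gamma_1}\bigl(1+D_1t^{-\beta_1}(x^{-\beta_1}-1)+\oP(t^{-\beta_1})\bigr).
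\end{equation}
Integrating against $x^{-\beta-1}dx$ gives
\begin{equation}\label{nu}
\nu(x)=\theta x^{-q/\gamma}(1+\oP(1))\quad\text{uniformly in }x\ge1,
\end{equation}
and, more precisely at $x=1$,
\[
\nu(1)=\theta+D_1t^{-\beta_1}\Bigl(\frac\gamma{q+\gamma\beta_1}-\frac\gamma q\Bigr)+\oP(t^{-\beta_1}).
\]
By \eqref{rate}, $\sqrt k\,t^{-\beta_1}\toP\lambda C^{-\gamma\beta_1}\bI_{\beta_1\le\beta_2}$. Therefore
\begin{equation}\label{bias}
\sqrt k\,(\nu(1)-\theta)\toP\lambda m_\beta .
\end{equation}

\subsection{The terms $M_n$ and $R_n$, and conclusion}

\begin{prop}\label{propM}
Under the assumptions of Theorem~\ref{main},
\[
(a)\ \ W_n\tod N(0,\sigma_\beta^2)\ \text{ and }\ G_n^*\tod N(0,\sigma_\beta^2);
\qquad
(b)\ \ \sqrt k\,M_n=W_n+\oP(1).
\]
\end{prop}

\begin{prop}\label{propR}
Under the assumptions of Theorem~\ref{main}, $R_n=\oP(k^{-1/2})$.
\end{prop}

Together with \eqref{master} and \eqref{bias}, these propositions give \eqref{expansion} and the normal limit.

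It remains to construct $G_n$. Let $\Psi_n$ be the distribution function of $W_n$, and let $Q_n$ and $Q_n^*$ be the quantile functions of $W_n$ and $G_n^*$. Take a uniform variable $V$ independent of $W_n$. For $n-k\ge2$ the choice $V=H(Z_{1,n})/H(Z_{2,n})$ will do, so the probability space need not be enlarged. Then
\[
V_n=(1-V)\Psi_n(W_n-)+V\Psi_n(W_n)
\]
is uniform and $W_n=Q_n(V_n)$ almost surely \citep[Proposition 2.1]{Ru09}. The variable $G_n=Q_n^*(V_n)$ satisfies \eqref{Gn}. By Proposition~\ref{propM}(a), $Q_n$ and $Q_n^*$ converge pointwise on $(0,1)$ to the same normal quantile function. So $W_n-G_n$, which is distributed as $(Q_n-Q_n^*)(V)$, tends to $0$ in probability. \qed

\section{Appendix}

\subsection{Useful lemmas}

Let $\cF_j$ be generated by $(Z_{i,n},\delta_{i,n})_{i\le n-j}$. Then $\cF_k\subset\dots\subset\cF_0$, so all martingales below run from $j=k$ downwards. The variables $t$, $x_j$ and $\nu(x_j)$ are $\cF_j$-measurable, and $d_j$, $\eta_j$, $E_j$ are $\cF_{j-1}$-measurable.

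\begin{lem}\label{lemD}
Given $\cF_j$, the variable $E_j$ is standard exponential, and
\[
\bE[\Delta_j\mid\cF_j]=0,\qquad v_j:=\bE[\Delta_j^2\mid\cF_j]=\bE[\eta_j\mid\cF_j]\le1 .
\]
\end{lem}

From now on, $\OP$ and $\oP$ terms are uniform in $1\le j\le k$. For instance, $N_j=\OP(j^{-a})$ means that $\max_jj^a|N_j|=\OP(1)$. Since $q>1/2$, we can fix $a$ such that
\[
1/2<2a<\min(1,q).
\]

\begin{lem}\label{lemU}
We have $N_j=\OP(j^{-a})$, $\ E_j/j=\OP(j^{-2a})$, and $\ x_j=u_j^{-\gamma}\exp\{\OP(j^{-a})+\oP(1)\}$.
\end{lem}

We also use two classical facts.
\begin{itemize}
\item \emph{Abel's inequality.} If $\alpha_1\ge\dots\ge\alpha_l\ge0$, then $|\sum_{i\le l}\alpha_iy_i|\le\alpha_1\max_{s\le l}|y_1+\dots+y_s|$.
\item \emph{The martingale central limit theorem} \citep[Theorem VIII.1]{P84}, in Lyapunov's form. Let $(\xi_{n,j})$ be a martingale difference array. If the sum of the conditional variances tends in probability to a constant $\sigma^2>0$, and $\sum_j\bE|\xi_{n,j}|^3\to0$, then $\sum_j\xi_{n,j}\tod N(0,\sigma^2)$.
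\end{itemize}

\subsection{Proof of Proposition~\ref{propM}}

Unless otherwise indicated, sums run over $2\le j\le k$.

\medskip\noindent
\emph{Part (a).} Fix $r>0$ and put $b_j=u_j^{r-1}/k$. Then $\sum b_j\to1/r$ and $\max b_j\to0$. We first show that
\begin{equation}\label{lln}
\sum b_jv_j\toP p/r .
\end{equation}
Let $\zeta_j=\eta_j-pE_j$. We have $|\zeta_j|\le E_j$, and $\bE[\zeta_j\mid\cF_j]=v_j-p$ by Lemma~\ref{lemD}. Orthogonality of martingale differences gives
\[
\bE\Bigl(\sum b_j\zeta_j-\sum b_j(v_j-p)\Bigr)^2\le2\sum b_j^2\longrightarrow0 .
\]
Now $\zeta_j=j(g(z_{j-1})-g(z_j))$, where $g=\Lambda_F-p\Lambda_H$ has a finite limit at infinity by \eqref{hallF} and \eqref{hallG}. The weights $jb_j=(1+1/k)u_j^r$ are at most $2$ and increase with $j$. By Abel's inequality, starting from $j=k$,
\[
\Bigl|\sum b_j\zeta_j\Bigr|\le2\sup_{z\ge t}|g(z)-g(t)|\toP0 .
\]
This proves \eqref{lln}.

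Write $W_n=\theta\sum c_j\Delta_j$ with $c_j=u_j^{q-1}/\sqrt k$. Then $c_j^2=b_j$ for $r=2q-1>0$. By \eqref{lln}, the sum of the conditional variances tends to $\theta^2p/(2q-1)=\sigma_\beta^2$. Since $|\Delta_j|\le1+E_j$, we have $\sum c_j^3\,\bE|\Delta_j|^3\le16\max c_j\sum c_j^2\to0$. The martingale central limit theorem therefore applies to $W_n$. It applies equally to $G_n^*$, in which the $\Delta_j$ are replaced by i.i.d.\ centred variables with variance $p^2+p(1-p)=p$ and finite third moment.

\medskip\noindent
\emph{Part (b).} Define the $\cF_j$-measurable variable $\varepsilon_j$ by $\sqrt k\,\nu(x_j)/j=\theta c_j(1+\varepsilon_j)$. Then
\[
\sqrt k\,M_n-W_n=\theta\sum c_j\varepsilon_j\Delta_j .
\]
By \eqref{nu} and Lemma~\ref{lemU}, $\varepsilon_j=\OP(j^{-a})+\oP(1)$. As $\sum c_j^2$ is bounded and $\max c_j\to0$, we have $\sum c_j^2j^{-2a}\to0$, and hence $\sum c_j^2\varepsilon_j^2\toP0$.

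We conclude by the stopping argument of \citet{L77}. For $\kappa>0$, keep only the indices $j$ for which $\sum_{i=j}^kc_i^2\varepsilon_i^2\le\kappa$. This is an $\cF_j$-measurable condition and $v_j\le1$, so the stopped martingale has second moment at most $\kappa$. Thus, for $s>0$,
\[
\bP\Bigl(\Bigl|\sum c_j\varepsilon_j\Delta_j\Bigr|>s\Bigr)\le\frac\kappa{s^2}+\bP\Bigl(\sum c_j^2\varepsilon_j^2>\kappa\Bigr).
\]
Let $n\to\infty$ and then $\kappa\to0$. \qed

\subsection{Proof of Proposition~\ref{propR}}

Let $2\le j\le k$ and $x\in[x_j,x_{j-1}]$. The inequalities $0\le-\log(1-y)-y\le y^2$ on $[0,1/2]$ and the monotonicity of $\Lambda_F$ give, respectively,
\[
0\le-\log w_j-\sum_{i=j}^k\frac{d_i}i\le\frac2j,
\qquad
0\le\log S(x)+\sum_{i=j}^k\frac{\eta_i}i\le\frac{\eta_j}j\le\frac{E_j}j .
\]
Adding these, $w_j/S(x)=e^{N_j-\rho}$ with $0\le\rho\le(2+E_j)/j$. By Lemma~\ref{lemU}, uniformly in $j$ and $x$,
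\[
|r_j(x)|=|e^{N_j-\rho}-1-N_j|\le e^{|N_j|}(N_j^2+\rho)=\OP(j^{-2a}).
\]
The same lemma gives $1/j\le\OP(1)\,x_j^{1/\gamma}/k\le\OP(1)\,x^{1/\gamma}/k$. Using \eqref{S}, the sum of the integrals in $R_n$ is therefore bounded in absolute value by
\[
\OP(k^{-2a})\int_1^\infty x^{(2a-q)/\gamma-1}\,dx=\OP(k^{-2a}),
\]
the integral being finite because $2a<q$. Finally, $(1+N_2)\nu(x_1)=\OP(k^{-q})$ by \eqref{nu} and Lemma~\ref{lemU}. Both $2a$ and $q$ exceed $1/2$. \qed

\subsection{Proof of Lemma~\ref{lemD}}

Let $J$ be the set of labels of the $j$ largest observations. For a fixed set $I$ of $j$ labels, $J=I$ means that all the $X_i$ and $Y_i$ with $i\in I$ exceed $\max_{i\notin I}Z_i$. Condition on $J$ and on the pairs $(X_i,Y_i)$ with $i\notin J$, which determine $\cF_j$. The $2j$ variables $X_i,Y_i$ with $i\in J$ are then independent, with laws $F$ and $G$ conditioned to exceed $z_j$. Hence, given $\cF_j$, the minima $X'=\min_{i\in J}X_i$ and $Y'=\min_{i\in J}Y_i$ are independent, with survival functions $(\bar F/\bar F(z_j))^j$ and $(\bar G/\bar G(z_j))^j$ on $[z_j,\infty)$.

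Since $z_{j-1}=X'\wedge Y'$ has survival function $(\bar H/\bar H(z_j))^j$ and $H$ is continuous, $E_j$ is standard exponential. In the same way $A=j(\Lambda_F(X')-\Lambda_F(z_j))$ is standard exponential, and it is independent of $B=j(\Lambda_F(Y')-\Lambda_F(z_j))\ge0$. As $\Lambda_F$ is nondecreasing and $\bP(A=B)=0$, almost surely
\[
\eta_j=A\wedge B,\qquad d_j=\bI_{A\le B}.
\]
For every fixed $b\ge0$,
\[
\bE(A\wedge b)=1-e^{-b}=\bP(A\le b),\qquad
\bE(A\wedge b)^2=2\int_0^bse^{-s}\,ds=2\,\bE[A\,\bI_{A\le b}].
\]
So $A\wedge b-\bI_{A\le b}$ has mean $0$ and second moment $\bP(A\le b)=\bE(A\wedge b)\le1$. Integrating over the law of $B$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lemU}}

We use the device of \citet{HR55}. Let $\xi_i$ denote either $\Delta_i$ or $E_i-1$. By Lemma~\ref{lemD}, $L_j=\sum_{i=j}^ki^{a-1}\xi_i$ is a martingale, and Doob's inequality gives $\bE\max_jL_j^2\le4\sum_{i\ge1}i^{2a-2}<\infty$. Abel's inequality with weights $i^{-a}$ then yields
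\begin{equation}\label{HR}
\Bigl|\sum_{i=j}^k\frac{\xi_i}i\Bigr|\le2j^{-a}\max_l|L_l|=\OP(j^{-a}).
\end{equation}
This proves the first claim. The second follows from
\[
\bP\Bigl(\max_jj^{2a-1}E_j>K\Bigr)\le\sum_{j\ge1}\exp(-Kj^{1-2a})\longrightarrow0\qquad(K\to\infty).
\]
For the third, $\Lambda_H(z)-\gamma^{-1}\log z$ has a finite limit at infinity, and $z_j\ge t\toP\infty$. Hence
\[
\gamma^{-1}\log x_j+\oP(1)=\Lambda_H(z_j)-\Lambda_H(t)=\sum_{i=j+1}^k\frac{E_i}i=-\log u_j+\OP(j^{-a}),
\]
by \eqref{HR} and $|\sum_{i=j+1}^k1/i+\log u_j|\le1/j$. \qed

\subsection{Proofs of Corollary~\ref{joint} and of Remark~\ref{smooth}}\label{complements}

Nothing in this subsection is used in the proof of Theorem~\ref{main}.

For Corollary~\ref{joint}, any linear combination of the two variables $W_n$ is again a weighted sum of the $\Delta_j$. Its squared weights are a linear combination of the sequences $b_j$ with $r=2\pb-1$, $r=\pb+p_{\beta'}-1$ and $r=2p_{\beta'}-1$, all of which are positive. So \eqref{lln} gives the limiting variance, Lyapunov's condition holds as before, and the Cram\'er--Wold device applies.

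For the last claim of Remark~\ref{smooth}, suppose that $\pi(z)\to p$. As in \citet{E08} and BWW, realize $\delta_i$ as $\bI_{U_i\le\pi(Z_i)}$, where the $U_i$ are i.i.d.\ uniform and independent of the $Z_i$. Let $U_{i,n}$ be the uniform variable attached to $Z_{i,n}$, and put
\[
\Delta_j'=pE_j-\bI_{U_{n-j+1,n}\le p},\qquad \omega=\sup_{z\ge t}|\pi(z)-p|\le1 .
\]
By Lemma~\ref{lemD} the $E_j$ are i.i.d.\ standard exponential, so $G_n'=\theta\sum c_j\Delta_j'$ has the law of $G_n^*$. Since $d\Lambda_F=\pi\,d\Lambda_H$,
\[
|\Delta_j-\Delta_j'|\le\omega E_j+\bI_{|U_{n-j+1,n}-p|\le\omega},
\qquad\text{and so}\qquad \bE(\Delta_j-\Delta_j')^2\le8\,\bE\omega .
\]
The $\Delta_j-\Delta_j'$ are martingale differences for the $\sigma$-fields generated by $(Z_{i,n},U_{i,n})_{i\le n-j}$. Therefore $\bE(W_n-G_n')^2\le8\theta^2\,\bE\omega\sum c_j^2\to0$.

\end{document}
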